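\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Blow-up in semilinear symmetric hyperbolic systems\\ with a saturated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns first-order symmetric hyperbolic systems whose nonlinearity is bounded together with all its derivatives. Smooth solutions of such systems are global in one and two space dimensions, and saturation is known to prevent singularities in three-dimensional models of nonlinear optics. We show that it does not do so in general. There is an energy-conserving system in three space dimensions, with smooth coefficients, for which a smooth compactly supported solution becomes unbounded in finite time. In every dimension $d\ge4$ there is such a system with constant coefficients, and for $d\ge6$ blow-up occurs in systems of Dirac equations. The counterexample known so far, due to Tao, requires $d\ge 11$. The solutions are cascades of polarized high-frequency wave packets, each of which generates the next one at its focus.
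\end{abstract}

% ---------------------------------------------------------------------
\section{Introduction}
% ---------------------------------------------------------------------

We study the semilinear system
\begin{equation}\label{pde}
A_0\,\partial_t u+\sum_{j=1}^d A_j\,\partial_j u=F(u),\qquad x\in\R^d,
\end{equation}
for an unknown $u(t,x)\in\R^N$. The coefficients $A_j(t,x)$ are real symmetric matrices that are smooth and bounded with all their derivatives. The matrix $A_0$ is uniformly positive definite, and $A_0=I$ unless stated otherwise. The nonlinearity is called \emph{saturated} if
\[
F\in C^\infty(\R^N,\R^N),\qquad F(0)=0,\qquad \sup|\partial^\beta F|<\infty\quad\text{for all }|\beta|\ge0,
\]
and \emph{conservative} if $u\cdot F(u)=0$ for all $u$. Data in $C_c^\infty$ give rise to a unique smooth solution, which can be continued as long as it stays bounded; see \cite[Chapter 6]{Rauch}. Our question is whether saturation forces this solution to be global.

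\paragraph{One and two space dimensions.}
Since $F$ is Lipschitz, the energy inequality bounds $u$ in $H^1$ on bounded time intervals. For $d\le2$ the Gagliardo--Nirenberg inequality gives
\[
\|\nabla^2F(u)\|_{L^2}\le C\|\nabla^2u\|_{L^2}+C\|\nabla u\|_{L^4}^2\le C\big(1+\|u\|_{H^1}\big)\|u\|_{H^2}.
\]
Hence $u$ stays bounded in $H^2\subset L^\infty$, and the answer is yes. For $d\ge3$ this classical argument breaks down, because the bound for $\|\nabla u\|_{L^4}^2$ is superlinear in $\|u\|_{H^2}$.

\paragraph{Saturation in nonlinear optics.}
Joly, M\'etivier \& Rauch \cite{JMR} proved global smooth solvability in three dimensions for Maxwell's equations coupled to an anharmonic oscillator with a saturating restoring force, although the associated nonlinear Schr\"odinger approximation may blow up. Related results for the Maxwell--Bloch and Maxwell--Landau--Lifshitz systems are in \cite{DR,DS}. These works rely on the particular structure of Maxwell's equations and of the coupling.

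\paragraph{Wave equations of second order.}
The system $\Box\phi=f(\phi)$ with saturated $f$ is globally regular for $d\le9$, by the methods of Heinz, Pecher, Brenner and von Wahl; see \cite{BvW} and \cite[Appendix A]{Tao}. Answering a question of Rauch, Tao \cite{Tao} constructed such a system with blow-up for $d\ge11$. Written for $(\phi,\partial\phi)$, it has the form \eqref{pde}, with a nonlinearity whose derivatives are bounded. To our knowledge, the question for the general system \eqref{pde} has been undecided in all dimensions $3\le d\le10$. We show that the answer is no in each of them.

From \cite{Tao} we take the following scheme. One prescribes $u$ as a sum of free waves with rapidly increasing frequencies, switched on one after the other. One then defines $F$ by inverting $u$ near the focus of each wave. Informally, a wave of amplitude $K$ that is injective on a box allows a saturated $F$ to produce any bounded source with up to $K$ oscillations across the box. A cascade results if this source can be made to focus with an amplitude larger than $K$. In \cite{Tao} the source occupies a thin neighbourhood of a light cone and acts for a very short time. The two focusing mechanisms introduced here use the whole box, for a time that is almost of order one.

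\paragraph{Three space dimensions.}
In $\R^3$ a bounded spherical pulse of frequency $K$ focuses with amplitude $K$, which is not enough. We therefore focus twice. A wave that fills a thick shell and oscillates in tangential directions is first compressed onto a thin shell. There it is large and injective, so it can generate a spherical pulse of frequency $K^{6/5}$, which then focuses to a point. The coefficients depend on time and stop the propagation while the nonlinearity acts.

\paragraph{Constant coefficients.}
Here the propagation cannot be stopped. Instead we use long trains of polarized waves that keep a focus illuminated for an extended time. Their wave vectors approach a fixed direction, so that they travel slowly relative to each other. The flatter the characteristic variety is in this direction, the lower is the dimension in which the cascade closes.

\paragraph{Outline.}
Section~\ref{sec:results} states the results. Section~\ref{sec:3d} contains the three-dimensional construction. For constant coefficients, the wave packets are constructed in Section~\ref{sec:packets} and the nonlinearity in Section~\ref{sec:nonlin}. Section~\ref{sec:end} makes the examples conservative and proves the corollaries.

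% ---------------------------------------------------------------------
\section{Statement of the main results}\label{sec:results}
% ---------------------------------------------------------------------

By a \emph{blow-up solution} we mean a solution $u\in C^\infty([t_0,0)\times\R^d)$ of \eqref{pde}, with $-\infty<t_0<0$, that is supported in a ball independent of $t$ and is unbounded.

\begin{Theorem}[Three space dimensions]\label{thm:3d}
Let $d=3$ and $N=22$. There are symmetric matrices $A_1,A_2,A_3\in C_c^\infty(\R)$, depending on $t$ only, and a saturated conservative nonlinearity $F$ such that \eqref{pde} has a blow-up solution.
\end{Theorem}

The same can happen in a stationary layered medium.

\begin{Corollary}\label{cor:static}
There is a system \eqref{pde} in $\R^3$ with a saturated conservative nonlinearity, and with coefficients $A_0,\dots,A_3$ depending on $x_3$ only, for which some data in $C_c^\infty$ have no global smooth solution.
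\end{Corollary}

For constant coefficients we write $L=\partial_t+\sum_jA_j\partial_j$ and $A(\xi)=\sum_j\xi_jA_j$, and we split $\xi=(\zeta,\eta)\in\R\times\R^{d-1}$.

\begin{Assumption}\label{ass}
Near $\xi=(1,0)$ the matrix $A(\xi)$ has an eigenvalue $\lambda(\xi)$ of constant multiplicity such that
\[
\lambda(1,\eta)=c_1+c'\cdot\eta+h(\eta)+O(|\eta|^{q+1}),
\]
where $h$ is a homogeneous polynomial of degree $q\ge2$ with $\det\nabla^2h\not\equiv0$.
\end{Assumption}

\begin{Theorem}[Constant coefficients]\label{thm:const}
Let $L$ satisfy Assumption~\ref{ass}, and let
\begin{equation}\label{dim}
d>3+\frac{2}{q-1}.
\end{equation}
Then there is a saturated nonlinearity $F=(F_1,\dots,F_{4d+9})$ such that the system
\[
Lu_i=F_i(u_1,\dots,u_{4d+9}),\qquad i=1,\dots,4d+9,
\]
has a blow-up solution.
\end{Theorem}

\begin{Corollary}\label{cor:const}
\begin{enumerate}
\item For every $d\ge4$ there is a system \eqref{pde} with constant coefficients and a saturated conservative nonlinearity that has a blow-up solution.
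\item For $d\ge6$ the conclusion of Theorem~\ref{thm:const} holds for the massless Dirac operator and for the acoustic operator $(p,v)\mapsto(\partial_tp+\operatorname{div}v,\ \partial_tv+\nabla p)$.
\end{enumerate}
\end{Corollary}

\begin{Remark}[Sharpness]
Together with the argument recalled in the introduction, these results show that \emph{all saturated systems \eqref{pde} in $\R^d$ are globally regular if and only if $d\le2$}. Within the subclass of constant coefficients, the single dimension $d=3$ is not decided here. We do not claim that \eqref{dim} is optimal for a given operator.
\end{Remark}

Throughout, $\chi$ is a smooth radial cutoff, on whichever Euclidean space is needed, with $\chi(z)=1$ for $|z|\le1$ and $\chi(z)=0$ for $|z|\ge2$. We write $C^k_b$ for the space of functions with bounded derivatives up to order $k$. Constants may depend on the order of differentiation, but never on the index $n$ of the stage.

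% ---------------------------------------------------------------------
\section{Construction in three dimensions}\label{sec:3d}
% ---------------------------------------------------------------------

\subsection{Two free waves}

Let $D=\sum_{j=1}^3\sigma_j\partial_j$ with the Pauli matrices $\sigma_j$. We identify $\C^2$ with $\R^4$, so that the $\sigma_j$ become real symmetric matrices. On $(\C^2)^k$ the operator $D$ acts on each factor. Let $S(\tau)=e^{-\tau D}$. Since $D^2=\Delta$, Kirchhoff's formula gives
\begin{equation}\label{kirch}
S(\tau)w(X)=\frac1{4\pi}\int_{S^2}\big(w+\tau\,\omega\cdot\nabla w-\tau Dw\big)(X+\tau\omega)\,d\omega,\qquad\tau\in\R.
\end{equation}
The first wave focuses at a point, where it has the profile
\[
p(X)=\chi(X/2)\,(1,X_1,X_2,X_3)\in\R^4 .
\]
We write $\widehat X=X/|X|$.

\begin{Lemma}\label{lem:point}
For $|\tau|\ge10$ we have $S(\tau)p(X)=|\tau|^{-1}Q_\tau\big(|X|-|\tau|,\widehat X\big)$. The functions $Q_\tau$ are supported in $[-4,4]\times S^2$ and are bounded in every $C^k(\R\times S^2)$, uniformly in $\tau$.
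\end{Lemma}

\begin{proof}
Each component of $p$ has the form $\Gamma$ or $\partial_j\Gamma$, with $\Gamma$ smooth, radial and supported in $|X|\le4$. The function $\Gamma_*(r)=\int_{-\infty}^r\varrho\,\Gamma(|\varrho|)\,d\varrho$ is even and supported in $[-4,4]$. The solution of the wave equation with data $(0,\Gamma)$ is
\[
\frac{\Gamma_*(|X|+\tau)-\Gamma_*(|X|-\tau)}{2|X|},
\]
which equals $\mp\Gamma_*(|X|-|\tau|)/(2|X|)$ for $\pm\tau\ge10$. We obtain $S(\tau)p$ from such solutions by applying $\partial_\tau-D$ and $\partial_j$. Thus $S(\tau)p$ is a finite sum of terms $\Gamma_*^{(l)}(|X|-|\tau|)\,|X|^{-j}b(\widehat X)$ with $j\ge1$ and $b$ smooth. This implies the claim.
\end{proof}

The second wave focuses on a part of the unit sphere. Put $\tau_0=1/100$.

\begin{Lemma}\label{lem:shell}
Let $k\in\{1,2\}$ and $K\ge200$. Let $\alpha(Y,\rho)$ be a fixed smooth function supported where $\frac12\le|Y|\le2$, $|Y_k|\le\frac9{10}|Y|$ and $|\rho|\le2$. Then $w(Y)=\alpha\big(Y,K(|Y|-1)\big)e^{\ii KY_k}$ satisfies
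\[
\|\partial^\beta S(-\tau_0)w\|_{L^\infty}\le CK^{|\beta|-1/4},
\qquad
\|S(\tau)w\|_{L^\infty}\le C\quad\text{for }\tau\ge10,
\]
with constants independent of $K$ and $\tau$.
\end{Lemma}

\begin{proof}
The function $K^{-|\beta|}\partial^\beta w$ has the same form as $w$, with an amplitude that is bounded in $C^2$ uniformly in $K$. It therefore suffices to treat $\beta=0$.

With $Y=X+\tau\omega$, the integrand in \eqref{kirch} equals
\[
K\,\widetilde\alpha\big(Y,K(|Y|-1),\omega\big)\,e^{\ii KY_k},\qquad \|\widetilde\alpha\|_{C^1}\le C(1+|\tau|).
\]
We parametrize $\omega$ by $z=\omega\cdot\widehat X$ and the angle $\phi$ around $\widehat X$, so that $d\omega=dz\,d\phi$. The quantity $|Y|^2=|X|^2+\tau^2+2\tau|X|z$ does not depend on $\phi$. The condition $\big||Y|-1\big|\le2/K$ confines $z$ to an interval $J\subset[-1,1]$ of length at most $C/(K|\tau||X|)$.

For $\tau\ge10$ the integral vanishes unless $|X|\ge\tau-2$, and the second bound follows.

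For $\tau=-\tau_0$ the integral vanishes unless $0.98\le|X|\le1.02$ and $|X_k|\le0.919$. In that case the component of the $k$th unit vector orthogonal to $X$ has length at least $1/3$. For fixed $z$ the phase $KY_k$ is therefore a constant plus $\Lambda\cos(\phi-\phi_0)$, with $\Lambda\ge cK\sqrt{1-z^2}$. The amplitude is bounded in $C^1$ as a function of $\phi$, because $|Y|$ is constant. By van der Corput's lemma \cite[Chapter VIII, \S1]{Stein}, the integral over $\phi$ is at most $C\Lambda^{-1/2}$. Hence
\[
|S(-\tau_0)w(X)|\le CK^{1/2}\int_J(1-z^2)^{-1/4}\,dz\le CK^{1/2}|J|^{3/4}\le CK^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Scales and sources}

Let $K_1$ be large and $\ell_1=1$. For $n\ge1$ set
\[
K_{n+1}=K_n^{23/20},\qquad B_n=K_n^{1/5},\qquad M_n=K_nB_n,\qquad \ell_{n+1}=\ell_n/M_n,\qquad \eps_n=K_n^{-1/20}.
\]
At stage $n$ we use the variables $X=x/\ell_n$ and $\rho=K_n(|X|-1)$. For $k=1,2$ choose a smooth function $b_k(X)$ that is supported where $\frac12\le|X|\le2$ and $|\widehat X_k|\le\frac9{10}$, and equals $1$ where $\frac34\le|X|\le\frac54$ and $|\widehat X_k|\le\frac45$. Define
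\begin{align*}
P_n(x)&=K_n\,p(X)\in\R^4,\\
V_n^k(x)&=B_n\,b_k(X)\,\chi(\rho)\,e^{\ii K_nX_k}\,(1,\ \rho,\ X_1+\ii X_2,\ X_3)\in\C^4,
\end{align*}
and $V_n=(V_n^1,V_n^2)\in\C^8$. The fields $V_n$ and $P_{n+1}$ arise by free propagation from
\[
f_n=S(-\tau_0\ell_n)V_n,\qquad g_n=S(-\ell_n)P_{n+1}.
\]
Since $B_nK_n^{-1/4}=K_{n+1}/M_n=\eps_n$, Lemmas~\ref{lem:shell} and~\ref{lem:point} give
\begin{equation}\label{fg}
|\partial_X^\beta f_n|\le C\eps_nK_n^{|\beta|},\qquad g_n=\eps_n\,Q_{-M_n}(B_n\rho,\widehat X).
\end{equation}
For large $K_1$, both $f_n$ and $g_n$ are bounded by $1$ and supported in $|X|\le2$, and $|\rho|\le4/B_n\le1$ on the support of $g_n$.

\begin{Lemma}\label{lem:write}
There are smooth maps $\mathcal F_n:\R^4\to\C^8$ and $\mathcal G_n:\C^8\to\R^4$ with the following properties.
\begin{enumerate}
\item $\mathcal F_n(P_n(x))=f_n(x)$ and $\mathcal G_n(V_n(x))=g_n(x)$ for all $x\in\R^3$.
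\item $\mathcal F_n(z)=0$ for $|z|\le K_n/2$, and $\mathcal G_n(z)=0$ for $|z|\le B_n/2$.
\item $\|\mathcal F_n\|_{C_b^l}+\|\mathcal G_n\|_{C_b^l}\le C_l\,\eps_n$ for every $l$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $z=(z_0,z')\in\R\times\R^3$. Choose $\psi\in C_c^\infty(\{z_0>\frac12\})$ equal to $1$ on $\{(1,X):|X|\le2\}$, and put
\[
\mathcal F_n(K_nz)=\psi(z)\,f_n(\ell_nz'/z_0).
\]
Let $z=p(X)$. If $\psi(z)\ne0$, then $z'/z_0=X$. If $f_n(\ell_nX)\ne0$, then $\psi(z)=1$. This proves the first property for $\mathcal F_n$. The second is clear, and the third follows from \eqref{fg} and the scaling by $K_n$.

For $z=(z_0,\dots,z_3)\in\C^4$ with $z_0\ne0$, let
\[
\rho(z)=\Re\frac{z_1}{z_0},\qquad X(z)=\Big(\Re\frac{z_2}{z_0},\ \Im\frac{z_2}{z_0},\ \Re\frac{z_3}{z_0}\Big).
\]
Choose $\widetilde\psi\in C_c^\infty(\{|z_0|>\frac12,\ |X(z)|>\frac12\})$ equal to $1$ at all points
\[
e^{\ii\phi}(1,\rho,X_1+\ii X_2,X_3),\qquad \phi\in\R,\quad|\rho|\le1,\quad\tfrac34\le|X|\le\tfrac54 .
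\]
The two sets $\{|\omega_k|<\frac45\}$, $k=1,2$, cover $S^2$. Let $a_1+a_2=1$ be a smooth partition of unity subordinate to them, and put
\[
\mathcal G_n(B_nz^1,B_nz^2)=\eps_n\sum_{k=1}^2\widetilde\psi(z^k)\,a_k\big(\widehat X(z^k)\big)\,Q_{-M_n}\big(B_n\rho(z^k),\widehat X(z^k)\big).
\]
Let $z^k=V_n^k(x)/B_n$. If $\widetilde\psi(z^k)\neq0$, then $\rho(z^k)=\rho$ and $X(z^k)=X$. If $a_k(\widehat X)g_n(x)\ne0$, then $b_k(X)\chi(\rho)=1$ and hence $\widetilde\psi(z^k)=1$. So the $k$th term contributes $a_k(\widehat X)g_n(x)$, which proves the first property. The other two follow as before, now from the scaling by $B_n$.
\end{proof}

\subsection{The system and its solution}\label{sec:3dsystem}

Divide the interval $[-2^{1-n},-2^{-n}]$ into four quarters. Let $\theta_{n,i}\ge0$ be a rescaled copy of a fixed bump function, with integral $1$ and support inside the $i$th quarter. Then $\|\theta_{n,i}\|_{C_b^l}\le C2^{n(l+1)}$. Since $\ell_n$ decays faster than exponentially, the functions
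\[
a=\sum_{n\ge1}\ell_n\,(10\,\theta_{n,2}+\theta_{n,4}),\qquad
b=\sum_{n\ge1}\ell_n\,(\tau_0\,\theta_{n,2}+10\,\theta_{n,4})
\]
belong to $C_c^\infty(\R)$. Let $\gamma\in C_c^\infty((0,\infty))$ equal $1$ on $[1,2]$. For $u=(P,V,c)\in\R^4\times\C^8\times\R=\R^{21}$ consider the system
\begin{equation}\label{sys3}
\begin{aligned}
\partial_tP+a(t)DP&=\chi(P)\sum_{n\ge1}\theta_{n,3}(c-2)\,\mathcal G_n(V),\\
\partial_tV+b(t)DV&=\chi(V)\sum_{n\ge1}\theta_{n,1}(c-2)\,\mathcal F_n(P),\\
\partial_tc&=\gamma(c).
\end{aligned}
\end{equation}
Since $\sum_n2^{n(l+1)}\eps_n<\infty$ for every $l$, the right-hand side $F$ is saturated. Because of the cutoffs, we also have $u\cdot F(u)\in C_b^\infty$.

Let $(P,V)$ solve the \emph{linear} problem
\begin{gather*}
\partial_tP+aDP=\sum_n\theta_{n,3}(t)\,g_n,\qquad
\partial_tV+bDV=\sum_n\theta_{n,1}(t)\,f_n,\\
P(-1)=P_1,\qquad V(-1)=0 .
\end{gather*}
It is smooth for $-1\le t<0$ and supported in $|x|\le4+11\sum_n\ell_n<30$. Let $c$ solve the third equation of \eqref{sys3} with $c(-1,x)=\chi(x/30)$. Then $c-2=t$ for $|x|\le30$. We show that $(P,V,c)$ solves \eqref{sys3}.

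By induction, stage $n$ proceeds as follows.
\begin{enumerate}
\item In the first quarter nothing propagates, and $f_n$ is added to $V$.
\item In the second quarter $f_n$ turns into $V_n$, while $P_n$ is propagated by $10\ell_n$.
\item In the third quarter nothing propagates, and $g_n$ is added to $P$.
\item In the fourth quarter $g_n$ turns into $P_{n+1}$, while $V_n$ is propagated by $10\ell_n$.
\end{enumerate}
With a factor $\Theta=\Theta(t)\in[0,1]$, we therefore have
\begin{align*}
P&=P_n+P^{\rm old},&V&=\Theta f_n+V^{\rm old}&&\text{in the first quarter,}\\
P&=\Theta g_n+P^{\rm old},&V&=V_n+V^{\rm old}&&\text{in the third quarter.}
\end{align*}
Here $P^{\rm old}$ and $V^{\rm old}$ are sums over $j<n$ of terms $S(\tau\ell_j)P_j$ and $S(\tau\ell_j)V_j$, each with some $\tau\ge10$. In the third quarter $P^{\rm old}$ also contains such a term with $j=n$.

By \eqref{kirch}, all old terms vanish for $|x|\le4\ell_n$. On this ball the first property in Lemma~\ref{lem:write}, together with $|f_n|,|g_n|\le1$, shows that \eqref{sys3} holds.

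Outside the ball, the functions $P_n,V_n,f_n,g_n$ vanish. If $K_1$ is large, Lemmas~\ref{lem:point} and~\ref{lem:shell} give there
\begin{align*}
|P|&\le C\sum_{j<n}K_j\le K_n/2&&\text{in the first quarter},\\
|V|&\le C\sum_{j<n}B_j\le B_n/2&&\text{in the third quarter}.
\end{align*}
By the second property in Lemma~\ref{lem:write}, the first two right-hand sides of \eqref{sys3} then vanish, as required. In the second and fourth quarters they vanish because of the time cutoffs.

Thus $(P,V,c)$ solves \eqref{sys3}. Since $|P(-2^{1-n},0)|=K_n\to\infty$, it is a blow-up solution. This proves Theorem~\ref{thm:3d} except for the condition $u\cdot F(u)=0$, which is arranged in Section~\ref{sec:end}.

% ---------------------------------------------------------------------
\section{Construction of the wave packets for constant coefficients}\label{sec:packets}
% ---------------------------------------------------------------------

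We turn to Theorem~\ref{thm:const}. The notation of Section~\ref{sec:3d} is no longer in use.

\subsection{Co-moving frame and rescaled dispersion relation}

Passing to a uniformly moving frame adds multiples of the identity to the matrices $A_j$ and does not affect $F$. We may therefore assume $c_1=0$ and $c'=0$ in Assumption~\ref{ass}.

On a conic neighbourhood of $(1,0)$, the eigenvalue $\lambda$ is smooth and homogeneous of degree one. It has a smooth real unit eigenvector $r(\xi)$ that is homogeneous of degree zero. For small $\vartheta>0$ put
\[
\omega_\vartheta(\zeta,\eta)=\vartheta^{-q}\lambda(\zeta,\vartheta\eta),\qquad r_\vartheta(\zeta,\eta)=r(\zeta,\vartheta\eta).
\]
On compact subsets of $\{\zeta>0\}$ these functions are smooth up to $\vartheta=0$, with
\[
\omega_0(\zeta,\eta)=\zeta\,h(\eta/\zeta),\qquad r_0=r(1,0).
\]

Choose $\xi_0=(1,\eta_0)$ such that $E:=h(\eta_0)\ne0$ and $\det\nabla^2h(\eta_0)\ne0$. The Hessian of $\omega_0$ at $\xi_0$ has rank $d-1$, and by homogeneity its kernel is $\R\xi_0$. This kernel is transversal to the level set of $\omega_0$, because $\xi_0\cdot\nabla\omega_0(\xi_0)=E\ne0$. Hence the level set has nonzero Gaussian curvature at $\xi_0$.

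Fix $0\le a\in C_c^\infty(\R^d)$ with $a(\xi_0)>0$. We take its support so close to $\xi_0$ that, on this support and for all small $\vartheta$, both $|\nabla\omega_\vartheta|$ and the Gaussian curvature of the level sets of $\omega_\vartheta$ are bounded away from zero. We normalize $a$ so that
\[
\varphi(X)=\int_{\omega_0=E}a(\xi)\,e^{\ii X\cdot\xi}\,\frac{dS(\xi)}{|\nabla\omega_0(\xi)|}
\]
satisfies $\varphi(0)=1$.

Put $m=(d-1)/2$. We use the following standard fact \cite[Chapter VIII, \S3]{Stein}. The Fourier transform of a smooth compactly supported density on a hypersurface with nonvanishing Gaussian curvature is $O((1+|X|)^{-m})$. The constant is uniform when the surface and the density vary in a compact smooth family.

In particular, $\varphi$ tends to zero at infinity. It is the characteristic function of a probability measure whose support contains a curved piece of hypersurface. No function $\xi\mapsto X\cdot\xi$ with $X\neq0$ is constant on such a piece. Consequently the covariance matrix $\Sigma$ of the measure is positive definite, and
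\begin{equation}\label{phi}
\nabla^2\log|\varphi|(0)=-\Sigma,\qquad \sup_{|X|\ge\varrho}|\varphi(X)|<1\quad\text{for every }\varrho>0 .
\end{equation}

\subsection{Scales}

Condition \eqref{dim} is equivalent to $q/(q-1)<m$. We can therefore fix $\delta>0$ so small that
\[
\gamma=1+\delta\qquad\text{and}\qquad \alpha=\frac{q\gamma-1+1/\gamma}{q-1}\qquad\text{satisfy}\qquad\alpha\gamma<m-\delta .
\]
Note that $\alpha>\gamma$. For $n\ge n_0$, with $n_0$ large, let
\[
T_n=2^{-n},\quad K_n=\exp(\gamma^n),\quad R_n=K_n^{m-\delta},\quad \mu_n=K_n^{\gamma^2/\delta},\quad \kappa_n=\Big(\frac{T_n\mu_n^q}{K_n}\Big)^{1/(q-1)} .
\]
Then $K_{n+1}=K_n^\gamma$ and
\begin{equation}\label{scales}
K_{n+1}^\gamma=\frac{\mu_{n+1}}{\mu_n}\le\frac{\kappa_{n+1}}{\kappa_n}=2^{-1/(q-1)}K_{n+1}^\alpha=o(R_n).
\end{equation}
In particular, $K_n\le K_{n+1}=o(R_n)$ and $\vartheta_n:=\mu_n/\kappa_n\to0$. The coordinates of stage $n$ are
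\[
s=t/T_n,\qquad X=(\kappa_nx_1,\ \mu_nx_2,\dots,\mu_nx_d).
\]
The choice of $\kappa_n$ gives $T_n\lambda(\kappa_n\zeta,\mu_n\eta)=K_n\omega_{\vartheta_n}(\zeta,\eta)$. Hence the polarized plane waves
\[
r_{\vartheta_n}(\xi)\exp\big(\ii X\cdot\xi-\ii K_ns\,\omega_{\vartheta_n}(\xi)\big),\qquad\xi\in\supp a,
\]
are exact solutions of $Lw=0$.

\subsection{Free waves with a persistent focus}

Let $I=[-4,-\frac52]$, and let $g\in C_c^\infty((-5,-2))$ equal $1$ on $I$. Put
\[
b_0=b_{d+1}=1,\qquad b_j(\xi)=\ii\xi_j\quad(1\le j\le d),
\]
and $g_0=\dots=g_d=g$, $\,g_{d+1}(\sigma)=\sigma g(\sigma)$. With $K=K_n$ and $\vartheta=\vartheta_n$, define $W^n=(W_0,\dots,W_{d+1})\in(\C^N)^{d+2}$ by
\begin{equation}\label{W}
W_j(s,X)=\frac K{2\pi}\iint g_j(\sigma)\,e^{-\ii KE\sigma}\,(a\,b_j\,r_\vartheta)(\xi)\,e^{\ii X\cdot\xi-\ii K(s-\sigma)\omega_\vartheta(\xi)}\,d\xi\,d\sigma .
\end{equation}
Here $N$ is the size of the matrices in $L$. Each $W_j$ solves $LW_j=0$.

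\begin{Lemma}\label{lem:W}
\begin{enumerate}
\item As $n\to\infty$, the functions $e^{\ii K_nEs}W^n$ converge in every $C^k_b(\R\times\R^d)$ to
\[
g(s)\,\big(\varphi\,r_0,\ \partial_1\varphi\,r_0,\dots,\partial_d\varphi\,r_0,\ s\varphi\,r_0\big).
\]
\item For $s\in[-7,-6]\cup[-\frac74,0]$ and all $X$, we have $|\partial_s^l\partial_X^\beta W^n|\le CK_n^{l-m}$.
\item There is $C_1\ge1$ such that $|\partial_s^l\partial_X^\beta W^n|\le C_M|X|^{-M}$ for every $M$, whenever $-7\le s\le0$ and $|X|\ge C_1K_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $G_j(\nu)=\frac1{2\pi}\int g_j(\sigma)e^{\ii\sigma\nu}d\sigma$ and
\[
\Phi_j(\vartheta,E',X)=\int_{\omega_\vartheta=E'}a\,b_j\,r_\vartheta\,e^{\ii X\cdot\xi}\,\frac{dS}{|\nabla\omega_\vartheta|}.
\]
The function $\Phi_j$ is smooth, and $|\partial_X^\beta\Phi_j|\le C(1+|X|)^{-m}$ uniformly in $\vartheta$ and $E'$. Integrating \eqref{W} in $\sigma$ and using the coarea formula, we get
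\begin{equation}\label{coarea}
e^{\ii KEs}\,W_j(s,X)=\int G_j(\nu)\,e^{-\ii s\nu}\,\Phi_j(\vartheta,E+\nu/K,X)\,d\nu .
\end{equation}
For fixed $\nu$, the function $\Phi_j(\vartheta_n,E+\nu/K_n,\cdot)$ converges to $\Phi_j(0,E,\cdot)$ locally with all derivatives. By the uniform decay it converges in every $C_b^k(\R^d)$. Since $G_j$ is a Schwartz function and $\int G_j(\nu)e^{-\ii s\nu}d\nu=g_j(s)$, dominated convergence proves the first assertion.

Formula \eqref{coarea} also gives $|\partial_s^l\partial_X^\beta W^n|\le CK^l(1+|X|)^{-m}$. This proves the second assertion for $|X|\ge cK$, with any fixed $c>0$.

For the values of $s$ in question we have $\frac14\le|s-\sigma|\le5$ on the support of $g$. If $c$ is small and $|X|\le cK$, the gradient $X-K(s-\sigma)\nabla\omega_\vartheta$ of the phase in \eqref{W} therefore has length comparable to $K$. All higher derivatives of the phase are $O(K)$. Integration by parts in $\xi$ gives the bound $O(K^{-M})$ for every $M$, which completes the second assertion.

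If $|X|\ge C_1K$ with $C_1$ large, the gradient of the phase has length at least $|X|/2$. The same argument then gives the third assertion.
\end{proof}

\subsection{Switching on the packets}

Let $\theta$ be smooth, with $\theta(s)=0$ for $s\le-7$ and $\theta(s)=1$ for $s\ge-6$. In the coordinates of stage $n$, define the source
\[
f_n=R_nT_n^{-1}\,\theta'(s)\,\chi\Big(\frac X{C_1K_n}\Big)\,W^n(s,X).
\]
Let $w_n$ be the solution of $Lw_n=f_n$ that vanishes for $s\le-7$. By finite speed of propagation, all $w_n(t,\cdot)$ with $t\le0$ are supported in one fixed ball.

The numbers $\kappa_n,\mu_n,R_n,T_n^{-1}$ are bounded by a fixed power of $K_n$. By the third part of Lemma~\ref{lem:W}, the function $L(w_n-R_n\theta W^n)$ is therefore $O(K_n^{-M})$ for every $M$, in every space-time Sobolev norm. The energy inequality and the Sobolev embedding yield
\begin{equation}\label{wn}
w_n=R_n\,\theta(s)\,W^n+O(K_n^{-M})\qquad\text{for }s\le0 .
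\end{equation}
This holds for every $M$, uniformly in $(s,X)$ and with all derivatives. Since $R_nK_n^{-m}=K_n^{-\delta}$, the second part of Lemma~\ref{lem:W} gives
\begin{equation}\label{small}
|\partial_s^l\partial_X^\beta w_n|\le CK_n^{l-\delta}\qquad\text{for }s\le-6\ \text{ and for }\ -\tfrac74\le s\le0 .
\end{equation}
Thus $w_n$ is small while it is switched on and after its focus has faded. For $s\in I$ it has size $R_n$.

The source $f_{n+1}$ lies inside the focus of $w_n$. Indeed, in the coordinates of stage~$n$, the second part of Lemma~\ref{lem:W} and \eqref{scales} give
\begin{gather}
\supp f_{n+1}\subset[-\tfrac72,-3]\times\big\{|X|\le2C_1K_{n+1}^{-\delta}\big\},\label{suppf}\\
|\partial_{s,X}^\beta f_{n+1}|\le C\,\eps_n\,R_n^{|\beta|},\qquad\text{where }\ \eps_n:=2^nK_{n+1}^{-\delta}.\label{boundf}
\end{gather}

We collect the packets according to the parity of $n$, in
\[
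U^i=\sum_{n\ge n_0,\ n\equiv i}w_n ,
\]
with the superscript $i$ read modulo $2$. The sums are locally finite for $t<0$. Let $t_0=-6T_{n_0}$. On $[t_0,0)$ the source $f_{n_0}$ vanishes, so that
\begin{equation}\label{LU}
LU^{i+1}=\sum_{n\ge n_0,\ n\equiv i}f_{n+1}.
\end{equation}

% ---------------------------------------------------------------------
\section{Construction of the nonlinearity and bounds}\label{sec:nonlin}
% ---------------------------------------------------------------------

It remains to write the right-hand side of \eqref{LU} as a saturated function of the unknowns.

\begin{Lemma}\label{lem:F}
If $n_0$ is large, then for every $n\ge n_0$ there is a smooth map $\mathcal F_n$ of $(\C^N)^{d+2}$ into itself such that
\[
\mathcal F_n(U^n(t,x))=f_{n+1}(t,x)\qquad\text{for }t\in T_nI,\ x\in\R^d .
\]
It satisfies $\mathcal F_n(0)=0$ and $\|\mathcal F_n\|_{C_b^k}\le C_k\eps_n$ for every $k$. Moreover, $|U^n(-3T_n,0)|\ge R_n/2$.
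\end{Lemma}

\begin{proof}
We work in the coordinates of stage $n$, with $s\in I$. The proof has three steps.

\medskip
(a) \emph{The profile of $U^n$.} For $s\in I$ the packets $w_j$ with $j\ge n+2$ vanish. For $j\le n-2$ we have $t/T_j\in[-1,0)$, so that \eqref{small} applies to $w_j$. The scales of stage $j$ are coarser than those of stage $n$, and $\sum_jK_j^{-\delta}<\infty$. Hence
\[
|\partial_{s,X}^\beta(U^n-w_n)|\le CK_n^{|\beta|}.
\]
Define $\pi:(\C^N)^{d+2}\to\C^{d+2}$ by $\pi(U)_j=r_0\cdot U_j$, and put
\[
Z_n=R_n^{-1}e^{\ii K_nEs}\,\pi(U^n).
\]
The difference $U^n-w_n$ contributes at most $CK_n^{|\beta|}/R_n$ to $\partial^\beta Z_n$. Since $K_n=o(R_n)$, the first part of Lemma~\ref{lem:W} and \eqref{wn} show that
\begin{equation}\label{Z}
\begin{gathered}
Z_n\to(\varphi,\nabla\varphi,s\varphi)\quad\text{in }C^1_b(I\times\R^d),\\
|\partial^\beta Z_n|\le CR_n^{|\beta|-1}\quad\text{for }|\beta|\ge1 .
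\end{gathered}
\end{equation}
As $\varphi(0)=1$, this proves the last assertion of the lemma.

\medskip
(b) \emph{Recovering the coordinates.} For $z\in\C^{d+2}$ with $z_0\ne0$ let
\[
H(z)=\Re\Big(\frac{z_{d+1}}{z_0},\ \frac{z_1}{z_0},\dots,\frac{z_d}{z_0}\Big)\in\R^{1+d}.
\]
This map is invariant under multiplication of $z$ by nonzero complex numbers. Let $\Omega=I\times\{|X|\le\varrho\}$, with $\varrho$ so small that $|\varphi|\ge\frac12$ on $\Omega$. By \eqref{Z}, the maps
\[
H_n:=H\circ Z_n=H\circ\pi\circ U^n
\]
converge in $C^1(\Omega)$ to $(s,X)\mapsto(s,\nabla\log|\varphi|(X))$. By \eqref{phi}, the differential of the limit at $X=0$ is the invertible matrix $\Lambda=\operatorname{diag}(1,-\Sigma)$.

After decreasing $\varrho$ and increasing $n_0$, we thus have $\|\Lambda^{-1}DH_n-\mathrm{Id}\|\le\frac12$ on $\Omega$. Since $\Omega$ is convex, $H_n$ is injective on $\Omega$, and $(DH_n)^{-1}$ is uniformly bounded. The chain rule and \eqref{Z} give $|\partial^\beta H_n|\le CR_n^{|\beta|-1}$ for $|\beta|\ge1$. Equivalently, all derivatives of positive order of the map $y\mapsto R_nH_n(y/R_n)$ are bounded uniformly in $n$. The same is then true of its inverse.

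By \eqref{suppf}, the support of $f_{n+1}$ is a compact subset of the interior of $\Omega$. Hence $\mathcal G_n=f_{n+1}\circ H_n^{-1}$ extends by zero to a smooth function on $\R^{1+d}$. By \eqref{boundf} and the bounds for the inverse,
\begin{equation}\label{G}
|\partial^\beta\mathcal G_n|\le C\eps_nR_n^{|\beta|}.
\end{equation}

\medskip
(c) \emph{Localization in the range.} By \eqref{phi}, there is $0<\epsilon<\frac14$ such that $|\varphi(X)|\le1-3\epsilon$ for $|X|\ge\varrho$. Let $C_2$ be a uniform bound for $|Z_n|$. Choose $\psi\in C_c^\infty(\{|z_0|>1-2\epsilon\})$ equal to $1$ on $\{|z_0|\ge1-\epsilon,\ |z|\le C_2\}$, and put
\[
\mathcal F_n(U)=\psi(z)\,\mathcal G_n(H(z)),\qquad z=\pi(U)/R_n .
\]
Then $\mathcal F_n(0)=0$. The derivatives of $H$ are bounded on $\supp\psi$, and each derivative with respect to $U$ gains a factor $R_n^{-1}$. So \eqref{G} gives the asserted bounds.

Now let $U=U^n(t,x)$, with $n_0$ large. Outside $\Omega$, we have $|z_0|<1-2\epsilon$ by \eqref{Z}, so that both $\mathcal F_n(U)$ and $f_{n+1}$ vanish. On $\Omega$ we have $\mathcal F_n(U)=\psi(z)f_{n+1}$. On the support of $f_{n+1}$, we have $|z_0|\ge1-\epsilon$ by \eqref{suppf} and \eqref{Z}, and hence $\psi(z)=1$. This proves the lemma.
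\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
We add an unknown $c\in\R^N$ that records the time. Note that $N\ge2$, because $\lambda$ is not linear. Let $c$ solve the linear system $Lc=(c_2,0,\dots,0)$, with data in $C_c^\infty$ at time $t_0$ that equal $(t_0,1,0,\dots,0)$ on a large ball. Then $c_1=t$ on the supports of $U^0$ and $U^1$, and $|c|\le C_3$ on $[t_0,0]\times\R^d$ for some $C_3$.

Let $\chi_I$ be smooth, supported in $I$ and equal to $1$ on $[-\frac72,-3]$. Consider the system
\begin{equation}\label{sysc}
\begin{aligned}
LU^{i+1}&=\chi(U^{i+1})\sum_{n\ge n_0,\ n\equiv i}\chi_I(c_1/T_n)\,\mathcal F_n(U^i),\qquad i=0,1,\\
Lc&=\chi(c/C_3)\,(c_2,0,\dots,0).
\end{aligned}
\end{equation}
In real form it consists of $4(d+2)+1=4d+9$ copies of $L$. Its right-hand side $F$ is saturated, because $\sum_n2^{nk}\eps_n<\infty$ for every $k$. As in Section~\ref{sec:3dsystem}, the cutoffs ensure that $u\cdot F(u)\in C_b^\infty$.

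On the support of $f_{n+1}$ we have $t/T_j\le-6$ for $j\ge n+1$, and $t/T_j\ge-\frac74$ for $j\le n-1$. By \eqref{small}, it follows that
\[
|U^{n+1}|\le C\sum_{j\ge n_0}K_j^{-\delta}\le1
\]
there, if $n_0$ is large. So the cutoff $\chi(U^{n+1})$ equals $1$ on this support. Now \eqref{LU}, \eqref{suppf} and Lemma~\ref{lem:F} show that $(U^0,U^1,c)$ solves \eqref{sysc} on $[t_0,0)\times\R^d$. It is a blow-up solution, since $R_n\to\infty$.
\end{proof}

% ---------------------------------------------------------------------
\section{Energy conservation and proof of the corollaries}\label{sec:end}
% ---------------------------------------------------------------------

\begin{Lemma}\label{lem:cons}
Suppose that \eqref{pde} has a blow-up solution, that $F$ is saturated, and that $u\cdot F(u)\in C_b^\infty$. Then adding one scalar unknown, without spatial derivatives, yields a system with a saturated conservative nonlinearity and a blow-up solution.
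\end{Lemma}

\begin{proof}
Choose $M>0$ with $M^2\ge|t_0|\sup|u\cdot F(u)|$, and $\psi\in C_c^\infty((0,\infty))$ equal to $1$ on $[M,3M]$. Replace $F(u)$ by $\psi(y)F(u)$, and add the equation
\[
\partial_ty=-\frac{\psi(y)}y\;u\cdot F(u).
\]
The new nonlinearity is saturated and conservative.

Let $u$ be the given blow-up solution, and let $y(t_0)\in C_c^\infty$ equal $2M$ on the ball that contains its support. On this ball
\[
y^2=4M^2-2\int_{t_0}^tu\cdot F(u)\,dt'\in[2M^2,6M^2],
\]
so that $\psi(y)=1$. Outside the ball $u=0$, and $y$ does not depend on $t$. Hence $(u,y)$ is a blow-up solution of the new system.
\end{proof}

Applied to \eqref{sys3}, this lemma completes the proof of Theorem~\ref{thm:3d}.

\begin{proof}[Proof of Corollary~\ref{cor:static}]
Let $u$ be the solution of Theorem~\ref{thm:3d}. For $t\le-1$ the coefficients $A_j(t)$ vanish, and the system is an ordinary differential equation. So $u$ extends smoothly to all $t<0$, with support in a fixed ball.

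For small $\epsilon>0$, introduce the coordinates
\[
t'=t+\epsilon x_3,\qquad x_1'=x_1,\qquad x_2'=x_2,\qquad x_3'=t .
\]
The system becomes
\[
\big(I+\epsilon A_3(x_3')\big)\partial_{t'}u+A_1(x_3')\,\partial_{x_1'}u+A_2(x_3')\,\partial_{x_2'}u+\partial_{x_3'}u=F(u),
\]
which has the required form. If $\epsilon$ is small, the restriction of $u$ to $t'=-1$, extended by zero, belongs to $C_c^\infty$.

A global smooth solution with these data would agree with $u$ on $\{t'\ge-1,\ t<0\}$. Indeed, the part of the backward cone of dependence of any point of this set that lies in $\{t'\ge-1\}$ is a compact subset of the set, and local uniqueness applies. But $u$ is unbounded near the point $(t,x)=(0,0)$, at which $t'=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
For the first part, consider the symmetric symbol
\[
A(\zeta,\eta)\begin{pmatrix}p\\ v\\ w\\ \widetilde p\end{pmatrix}
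=\begin{pmatrix}\eta\cdot v+\eta\cdot w\\ \zeta v+(p+\widetilde p)\,\eta\\ -\zeta w+p\,\eta\\ -\zeta\widetilde p+\eta\cdot v\end{pmatrix},
\qquad p,\widetilde p\in\R,\quad v,w\in\R^{d-1}.
\]
The matrix $A(1,0)$ has the simple eigenvalue $0$, and its eigenvector has $p\ne0$. Let $\lambda=\lambda(1,\eta)$ be the nearby eigenvalue. Eliminating $v$, $w$ and $\widetilde p$ from the eigenvalue equation gives
\[
\lambda=|\eta|^2\Big(\frac1{1+\lambda}-\frac{1+\lambda}{1+|\eta|^2-\lambda^2}\Big)
=|\eta|^2\Big(|\eta|^2-2\lambda+O(\lambda^2+|\eta|^4)\Big).
\]
Hence $\lambda=|\eta|^4+O(|\eta|^6)$. Assumption~\ref{ass} holds with $q=4$ and $h=|\eta|^4$, and \eqref{dim} reads $d>11/3$. The claim follows from Theorem~\ref{thm:const} and from Lemma~\ref{lem:cons}, applied to \eqref{sysc}.

For the second part, both symbols have the eigenvalue $\lambda(\xi)=|\xi|$ with constant multiplicity, and $\lambda(1,\eta)=1+\frac12|\eta|^2+O(|\eta|^4)$. Thus $q=2$, and \eqref{dim} reads $d>5$.
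\end{proof}

\end{document}
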